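\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\cmincuts}{\textsc{counting mincuts}}

\begin{document}

\title{A short proof that counting small minimum $(S,T)$-cuts is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for counting small minimum $(S,T)$-cuts}
\institute{}
\maketitle

\begin{abstract}
Berg\'e, Mouscadet, Rimmel, and Tomasik proved that the minimum edge $(S,T)$-cuts of an undirected graph with $n$ vertices and $m$ edges can be counted in time $O(2^{p(p+2)}pmn^3)$, where $p$ is their size. We give a short proof that relies only on Menger's theorem and on strongly connected components.

We orient $p$ edge-disjoint $(S,T)$-paths and sweep the strongly connected components of the resulting digraph in topological order. The sweep only has to remember which paths have already left the source side. This gives a two-term recurrence, which counts the cuts with $O(pm+2^pn)$ operations and also samples them uniformly.
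\end{abstract}

\section{Introduction}

The number of minimum cuts of a network is a basic quantity in the study of its reliability~\cite{BaPr83}. Computing it for cuts between prescribed terminals is \#P-complete~\cite{PrBa83}. The problem becomes tractable on planar graphs~\cite{BaPr83,BeFr12}, on graphs of bounded genus~\cite{ChFoNa14}, and on graphs of bounded treewidth~\cite{BeChFo16}. Here the graph is arbitrary, and the parameter is the size $p$ of a minimum cut.

\begin{definition}[Counting mincuts]
~

\textbf{Input:} An undirected graph $G=(V,E)$ and disjoint sets $S,T\subseteq V$.

\textbf{Output:} The number of smallest edge sets that separate $S$ from $T$.
\end{definition}

Let $n=\card{V}$ and $m=\card{E}$. If $p=0$, the answer is $1$, so we assume $p\ge 1$. Berg\'e, Mouscadet, Rimmel, and Tomasik~\cite[Theorem~1]{BeMoRiTo19} solved \cmincuts\ in time $O(2^{p(p+2)}pmn^3)$. We give a short proof of their theorem, with a better bound.

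\begin{theorem}\label{th:main}
\cmincuts\ can be solved with $O(pm+2^pn)$ operations, and in time $O(pm+2^pn(n+p))$ when operations on counters and on subsets of $\set{1,\ldots,p}$ are charged bit by bit. In particular, it can be solved in time $O(2^{p(p+2)}pmn^3)$.
\end{theorem}

We know of two earlier lines of attack. The proof in~\cite{BeMoRiTo19} builds a sequence of closest cuts, attaches a sub-instance to certain subsets of these cuts, and recurses. It must then relate the cut sequence of each sub-instance to that of its parent and bound the size of the recursion tree. A later article~\cite{BeBoRiTo23} also treats vertex cuts and reaches time $2^{O(p\log p)}n^{O(1)}$.\footnote{We quote this result from memory, as the text of~\cite{BeBoRiTo23} was not available to us.}

The second line, also described in~\cite{BeMoRiTo19}, applies the treewidth reduction of Marx, O'Sullivan, and Razgon~\cite{MaORa13} and then the counting algorithm of~\cite{BeChFo16}. An edge version of the reduction is given in~\cite{GaShSt26}. This line is the closest to ours. Marx {\em et al.} sort the strongly connected components of a residual graph, and deduce that the torso on the union of the minimum separators has pathwidth at most $2p-1$~\cite[Lemma~2.4 and case $e=0$ of Lemma~2.11]{MaORa13}. A single-exponential bound is therefore already suggested by their work. Our proof keeps the ordering but needs no torso, no tree decomposition, and no external counting algorithm.

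Our starting point is the description of minimum cuts as closed sets, due to Picard and Queyranne~\cite{PiQu80}. We reprove it in a few lines. The same structure underlies the planar algorithms~\cite{BaPr83,BeFr12} and recent work on diverse minimum cuts~\cite{DeDrFoGoMo26}. We also use the fact that a directed path never moves backwards in a topological order, with which Feldmann and Marx~\cite[Lemma~2.1]{FeMa17} bound the cutwidth of an acyclic union of paths. The orientation of the graph and the word \emph{signature} are taken from~\cite{BeMoRiTo19}. What we add is the remark that closedness can be tested on signatures alone (Theorem~\ref{th:signature}), and the resulting recurrence~\eqref{eq:count}.

Section~\ref{sec:notation} fixes the notation and states the two classical results we use. Section~\ref{sec:framework} turns minimum cuts into closed sets. Section~\ref{sec:counting} counts these sets and proves Theorem~\ref{th:main}. Section~\ref{sec:sampling} deals with sampling, and Section~\ref{sec:conclusion} concludes.

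\section{Definitions and notation}\label{sec:notation}

\textbf{Cuts and sides.} Parallel edges are allowed. An \emph{$(S,T)$-path} starts in $S$ and ends in $T$. An \emph{$(S,T)$-cut}, or simply a \emph{cut}, is a set of edges that meets every $(S,T)$-path. For $A\subseteq V$, let $\delta(A)$ be the set of edges with exactly one endpoint in $A$. We call $A$ a \emph{side} if $S\subseteq A\subseteq V\setminus T$. In that case $\delta(A)$ is a cut.

A connected component of $G$ that avoids $S\cup T$ contains no edge of an $(S,T)$-path, so deleting it does not change the minimum cuts. We delete all such components in time $O(n+m)$. From now on, \emph{every connected component of $G$ meets $S\cup T$}.

\medskip\noindent
\textbf{Classical tools.} Only the following two results are used without proof.
\begin{itemize}
\item If the minimum cuts have size $p\ge1$, then $G$ has $p$ edge-disjoint $(S,T)$-paths, which can be found in time $O(p(n+m))$~\cite{FoFu56,Me27}.
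\item In linear time, one can find the strongly connected components of a digraph and list them in \emph{topological order} $B_1,\ldots,B_k$, meaning that every arc from $B_h$ to $B_i$ satisfies $h\le i$~\cite{Ta72}.
\end{itemize}

\section{Framework: sides and Menger's paths}\label{sec:framework}

The two lemmas of this section are the undirected case of the description in~\cite{PiQu80}.

\subsection{Sides}

We first replace edge sets by vertex sets.

\begin{lemma}\label{le:sides}
The map $A\mapsto\delta(A)$ is a bijection from the sides $A$ with $\card{\delta(A)}=p$ to the minimum cuts.
\end{lemma}
\begin{proof}
Let $X$ be a minimum cut, and let $A$ be the set of vertices reachable from $S$ without using $X$. Then $A$ is a side and $\delta(A)\subseteq X$. As $\delta(A)$ is a cut, $\delta(A)=X$.

If two sides satisfy $\delta(A)=\delta(A')$, then $\delta(A\triangle A')=\delta(A)\triangle\delta(A')=\emptyset$. Hence the symmetric difference $A\triangle A'$ is a union of connected components. It avoids $S\cup T$, so it is empty.\qed
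\end{proof}

\subsection{Menger's paths}

Fix edge-disjoint $(S,T)$-paths $Q_1,\ldots,Q_p$. An edge is \emph{free} if it lies on none of them.

\begin{definition}[Closed set]
Let $D$ be the digraph obtained from $G$ by directing each $Q_j$ from $S$ to $T$ and replacing each free edge by two opposite arcs. A set $A\subseteq V$ is \emph{closed} if no arc of $D$ enters it, that is, goes from $V\setminus A$ to $A$.
\end{definition}

\begin{lemma}\label{le:closed}
A side $A$ satisfies $\card{\delta(A)}=p$ if and only if it is closed.
\end{lemma}
\begin{proof}
Each $Q_j$ starts in $A$ and ends outside $A$. So it has at least one edge in $\delta(A)$, and it has exactly one if and only if none of its arcs enters $A$. A free edge lies in $\delta(A)$ if and only if one of its two arcs enters $A$. Since the $p$ paths are edge-disjoint, $\card{\delta(A)}\ge p$, with equality if and only if no arc enters $A$.\qed
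\end{proof}

\section{Counting minimum edge $(S,T)$-cuts with one sweep}\label{sec:counting}

By Lemmas~\ref{le:sides} and~\ref{le:closed}, it remains to count the closed sides.

\subsection{A characterization of closed sets with signatures}

\begin{definition}[Block, signature]
The \emph{blocks} $B_1,\ldots,B_k$ are the vertex sets of the strongly connected components of $D$, in topological order. The \emph{signature} of $B_i$ is $\sigma_i=\set{j : Q_j \text{ has a vertex in } B_i}$.
\end{definition}

A closed set that contains a vertex $v$ contains every vertex from which $v$ is reachable in $D$. It is therefore a union of blocks. The signatures tell us which unions occur.

\begin{theorem}\label{th:signature}
A union of blocks $A$ is closed if and only if $\sigma_h\cap\sigma_i=\emptyset$ for all $h<i$ such that $B_h\cap A=\emptyset$ and $B_i\subseteq A$.
\end{theorem}
\begin{proof}
Suppose that $j\in\sigma_h\cap\sigma_i$ for such a pair $h<i$. Block indices never decrease along $Q_j$, so $Q_j$ visits $B_h$ before $B_i$. One of its arcs between these two visits enters $A$.

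Conversely, suppose that an arc enters $A$, going from $B_h$ to $B_i$. Then $B_h\cap A=\emptyset$, $B_i\subseteq A$, and $h<i$. This arc does not come from a free edge, because the endpoints of a free edge lie in the same block. So it belongs to some $Q_j$, and $j\in\sigma_h\cap\sigma_i$.\qed
\end{proof}

\subsection{Description of the algorithm}

We go through $B_1,\ldots,B_k$ in order and either \emph{take} or \emph{skip} each block. We maintain a set $W\subseteq\set{1,\ldots,p}$, initially empty, under two rules.
\begin{itemize}
\item Taking $B_i$ is allowed if $B_i\cap T=\emptyset$ and $\sigma_i\cap W=\emptyset$. It leaves $W$ unchanged.
\item Skipping $B_i$ is allowed if $B_i\cap S=\emptyset$. It replaces $W$ by $W\cup\sigma_i$.
\end{itemize}
Thus $W$ is the union of the signatures of the blocks skipped so far. Given any sequence of $k$ decisions, let $A$ be the union of the blocks taken. The conditions on $S$ and $T$ all hold exactly when $A$ is a side. By Theorem~\ref{th:signature}, the conditions on $W$ all hold exactly when $A$ is closed. Hence the allowed sequences are in bijection with the closed sides, and so with the minimum cuts.

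Let $C_i(W)$ be the number of allowed sequences of decisions on $B_i,\ldots,B_k$ that start from the set $W$. Then $C_{k+1}(W)=1$ for every $W$. For $i\le k$, splitting on the first decision gives
\begin{equation}\label{eq:count}
\begin{split}
C_i(W)={}&[\,B_i\cap T=\emptyset \text{ and } \sigma_i\cap W=\emptyset\,]\;C_{i+1}(W)\\
&+[\,B_i\cap S=\emptyset\,]\;C_{i+1}(W\cup\sigma_i),
\end{split}
\end{equation}
where a bracket equals $1$ if its condition holds and $0$ otherwise. The number of minimum cuts is $C_1(\emptyset)$.

\begin{proof}[of Theorem~\ref{th:main}]
In time $O(p(n+m))$, compute the paths, the ordered blocks and their signatures, and mark the blocks that meet $S$ and those that meet $T$. Then evaluate~\eqref{eq:count} for $i=k,\ldots,1$ and all $W$, and return $C_1(\emptyset)$.

There are $2^pk\le 2^pn$ entries to compute. Each needs at most one addition and $O(1)$ operations on $p$-bit masks, so the total is $O(pm+2^pn)$ operations. An entry counts sequences of at most $n$ binary decisions, so it is at most $2^n$. Charged bit by bit, each entry therefore costs $O(n+p)$, and the total is $O(pm+2^pn(n+p))$. As $m\ge p\ge1$, this is within $O(2^{p(p+2)}pmn^3)$.\qed
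\end{proof}

\begin{example}
Let $S=\set{s}$ and $T=\set{t}$, and let $G$ consist of the paths $Q_1=s\,a\,c\,d\,t$ and $Q_2=s\,b\,c\,e\,t$ and the free edge $de$. The table is filled from right to left.
\[
\setlength{\arraycolsep}{5pt}
\begin{array}{l|cccccc}
B_i & \set{s} & \set{a} & \set{b} & \set{c} & \set{d,e} & \set{t}\\
\sigma_i & \set{1,2} & \set{1} & \set{2} & \set{1,2} & \set{1,2} & \set{1,2}\\ \hline
C_i(\emptyset) & \mathbf{6} & 6 & 4 & 3 & 2 & 1\\
C_i(\set{1}) & 0 & 2 & 2 & 1 & 1 & 1\\
C_i(\set{2}) & 0 & 2 & 1 & 1 & 1 & 1\\
C_i(\set{1,2}) & 0 & 1 & 1 & 1 & 1 & 1
\end{array}
\]
The six minimum cuts are $\set{cd,ce}$, $\set{dt,et}$, and the four pairs made of one edge of $\set{sa,ac}$ and one edge of $\set{sb,bc}$.
\end{example}

\section{Sampling minimum edge $(S,T)$-cuts with one sweep}\label{sec:sampling}

The sampling result of~\cite{BeMoRiTo19} follows from the same table. Start with $i=1$ and $W=\emptyset$. At block $B_i$, choose each decision with probability equal to its term in~\eqref{eq:count} divided by $C_i(W)$, and update $W$. Only nonzero entries are visited. At the end, output $\delta(A)$, where $A$ is the union of the blocks taken.

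Along any allowed sequence, the product of the probabilities telescopes to $1/C_1(\emptyset)$, so the output is a uniformly random minimum cut. Once the table is filled, a sample costs at most $n$ random choices and $O(n+m)$ further operations.

\section{Conclusion}\label{sec:conclusion}

One recurrence over subsets of $p$ paths counts and samples the minimum edge $(S,T)$-cuts of an undirected graph. The conclusion of~\cite{BeMoRiTo19} asks for a smaller polynomial factor, such as $n^2$, and for a smaller dependence on the parameter, such as $2^{O(p)}$. On simple graphs, Theorem~\ref{th:main} gives time $2^{O(p)}n^2$, which meets both requests at once.

We leave two questions.
\begin{enumerate}
\item Can \cmincuts\ be solved in time $(2-\varepsilon)^pn^{O(1)}$ for some $\varepsilon>0$?
\item On which classes of digraphs does a similar sweep work? The proof of Theorem~\ref{th:signature} needs the endpoints of each free edge to lie in one block, and this can fail when the input is directed.
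\end{enumerate}

\end{document}
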